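# Time-like graphs and embeddings into non-superreflexive Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite metric spaces that embed with bounded distortion into every non-superreflexive Banach space. Binary trees, diamond graphs and Laakso graphs are known to do so. All of them are series-parallel, and Ostrovskii asked whether the same holds for every series-parallel graph. We prove that it does, with arbitrary edge lengths and a universal constant. We first show that these graphs have Lipschitz dimension one, which lets us treat them as time-like graphs. The embedding then comes from a process that has the same law along every time-path. The result extends to 2-sums of graphs of bounded size, and to finite subsets of any metric space of Lipschitz dimension one.

## Introduction

A map $\Phi$ from a metric space $(M,d)$ into a real Banach space $X$ has **distortion** at most $D$ if, for some $\lambda>0$,
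$$\lambda\, d(x,y)\le \|\Phi(x)-\Phi(y)\|\le D\lambda\, d(x,y)\qquad (x,y\in M).$$
We write $c_X(M)$ for the infimum of such $D$. A connected graph with positive edge lengths is a metric space under the shortest-path distance.

Bourgain [2] proved that $X$ fails to be **superreflexive** exactly when the binary trees embed into $X$ with bounded distortion. Johnson and Schechtman [10] proved the same for diamond and Laakso graphs. Ostrovskii and Randrianantoanina [18] added the multibranching diamonds, using the equal-signs-additive bases of Brunel and Sucheston [3]. Swift [19] extended their method to bundle graphs, with a bound that depends on a parameter of the graph.

All these graphs are **series-parallel**, that is, they have no $K_4$ minor. This leads to a question of Ostrovskii (see [17, 18], and [19] for bundle graphs), which to our knowledge has remained open:

> Do all series-parallel graphs embed into every non-superreflexive Banach space with uniformly bounded distortion?

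For the particular space $L_1$ the answer is yes, by Gupta, Newman, Rabinovich and Sinclair [8]; see [13] for 2-sums. Cheeger and Kleiner [5] embedded every space of Lipschitz dimension one into $L_1$. These results do not settle the question. There are non-reflexive spaces of type 2 [9], and such a space does not contain the spaces $\ell_1^n$ uniformly.

Our approach comes from the theory of **time-like graphs**, begun by Burdzy and Pal [4] and developed by Tadić [20]. There a graph is assembled in a tower, and a process is put on it so that all time-paths carry prescribed laws, while the two sides of a cell are conditionally independent. In our setting, a common law along time-paths gives the upper bound for an embedding, and independence gives the lower bound.

We answer the question positively. Theorem 3.4 gives
$$c_X(G)\le 2\cdot 10^6$$
for every weighted series-parallel graph $G$ and every non-superreflexive $X$. We have not tried to optimize the constant. The paper has three parts, followed by open questions and an appendix of the known results we use.

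### Time functions

A weighted graph comes with no time coordinate, and the distance from a root is not a good one. In a fan it is constant along the whole rim. In §1 we build, along a tower, a 1-Lipschitz function that cannot stay nearly constant on a path of short edges with distant ends (Theorem 1.9). In the language of [5], series-parallel graphs have **Lipschitz dimension one**. Folding constructions of a similar kind were used for outerplanar graphs [12] and for quasicircles [7]. The two-threshold rule of §1.2 is, as far as we know, new. We also show that no such function exists for treewidth three.

### The process

In §2 we construct a **set-valued process** indexed by a time-like graph. Its randomness is attached to connected components of dyadic time slabs. These components are the basic objects in [5]. What we need beyond an $L_1$ embedding is that two points are told apart by an *interval* of coordinates.

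### Embeddings

In §3 we write all realizations of the process side by side in a Brunel–Sucheston space. The use of many consecutive blocks with sum zero is taken from [18].

## 1. Geometry of towers

### 1.1. Basic definitions

**Definition 1.1.** A function $f$ from a metric space $(M,d)$ to $\mathbb R$, or to a Hilbert space, is **$C$-light** if it is 1-Lipschitz and has the following property. Whenever $\rho>0$ and $x_0,\dots,x_m\in M$ satisfy
$$d(x_{i-1},x_i)\le\rho\ \ (1\le i\le m),\qquad \operatorname{diam} f(\{x_0,\dots,x_m\})\le\rho,$$
we have $d(x_0,x_m)\le C\rho$.

*Remark.* A space has Lipschitz dimension at most one, in the sense of [5, 6], if and only if it has a real $C$-light function for some $C$. The restriction of a $C$-light function is $C$-light.

**Definition 1.2.** Let $n\ge1$. An **$n$-tower** is a sequence of graphs $G_0,\dots,G_K$ of the following form.

1. $G_0$ is a single edge.
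2. At step $k\ge 1$ we choose an edge $e_k$ of $G_{k-1}$ and add a non-empty set $B_k$ of at most $n$ new vertices. We join them to each other and to both ends of $e_k$.

The vertices of $B_k$ have **generation** $k$, and those of $G_0$ have generation $0$. The edges created at step $k$ are **children** of $e_k$. We write $\mathcal S_n$ for the class of connected subgraphs of the graphs in $n$-towers, with arbitrary positive edge lengths.

*Remarks.* (1) The class $\mathcal S_1$ contains all connected series-parallel graphs (Theorem A.4). The class $\mathcal S_n$ contains every connected graph obtained by gluing graphs with at most $n$ vertices along vertices and edges, possibly deleting edges afterwards.

(2) Let $G\subset G_K$ be in $\mathcal S_n$. Give the edges of $G_K$ outside $G$ very large lengths. The resulting metric $d$ extends that of $G$. Now replace the length of each edge $\{x,y\}$ by $d(x,y)$, which does not change $d$. So we may assume, and do until the end of §1.3, that $G=G_K$ and that each edge is a shortest path between its ends.

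We identify an edge with the set of its two ends.

**Lemma 1.3.** *Let $a\in B_k$.*

*(a) Every neighbour of $a$ of generation less than $k$ lies in $e_k$.*

*(b) For every edge $e$ containing $a$ there is a sequence of edges from $e_k$ to $e$, each a child of the one before, in which all edges except the first contain $a$.*

*Proof.* Part (a) follows from the definition. For (b) we use induction on the step $k'\ge k$ at which $e$ is created. If $k'=k$, then $e$ is a child of $e_k$. If $k'>k$, then $e$ is a child of $e_{k'}$ and $a\in e_{k'}$, so the induction hypothesis applies to $e_{k'}$. ∎

### 1.2. Construction of the time function

Along the tower we define a function $f$ on the vertices, and we **mark** some ends of edges. A mark belongs to a pair (edge, end) and never changes. The **gap** at the end $s$ of the edge $\{s,t\}$ is $f(s)-f(t)$. For each edge $\{s,t\}$, of length $\ell$, we will have $|f(s)-f(t)|\le \ell$ and
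$$\text{a marked end has gap}\ \ge \ell/4,\qquad \text{an unmarked end has gap}\ \le \ell/2. \tag{1.1}$$
In particular, at most one end of an edge is marked.

**Definition 1.4.** On $G_0$ put $f=0$ and leave both ends unmarked. At step $k$ let $e_k=\{s,t\}$ and $\ell=d(s,t)$. Put
$$\varphi_s(p)=\begin{cases}p,& s\text{ unmarked in }e_k,\\ |p-\ell/10|-\ell/10,& s\text{ marked in }e_k,\end{cases}$$
and define $\varphi_t$ in the same way.

- For $x\in B_k$ set
$$f(x)=\min\{f(s)+\varphi_s(d(s,x)),\ f(t)+\varphi_t(d(t,x))\}. \tag{1.2}$$
- Call $x\in B_k\cup e_k$ **falling** at step $k$ if it is within distance $\ell/10$ of a marked end of $e_k$.
- In a new edge $\{x,y\}$ of length $\ell'$, mark $x$ if its gap is greater than $\ell'/2$, or if its gap is at least $\ell'/4$ and $x$ is falling at step $k$.

Formula (1.2) also holds for $x=s$. Indeed, the first term is then $f(s)$. The second is $f(t)+\ell\ge f(s)$ if $t$ is unmarked, and it exceeds $f(t)>f(s)$ if $t$ is marked. The same goes for $x=t$.

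The right side of (1.2) is 1-Lipschitz in $x$. Hence $|f(x)-f(y)|\le d(x,y)$ on every new edge, and (1.1) holds by the marking rule. At the end of the construction $f$ is 1-Lipschitz on $G$.

*Remark.* Near a marked end the function decreases, and near an unmarked end it increases. The two different thresholds in (1.1) prevent it from alternating quickly.

**Lemma 1.5.** *Let $e_k=\{s,t\}$, $\ell=d(s,t)$, $x\in B_k\cup e_k$ and $p=d(s,x)$.*

*(a) There is $z\in e_k$ with $f(x)\ge f(z)+d(x,z)/8$. If one end of $e_k$ is marked, then $z$ can be taken to be the other end.*

*(b) If $p\le\ell/10$, then $f(x)=f(s)-p$ when $s$ is marked, and $f(x)=f(s)+p$ when $s$ is unmarked.*

*(c) If $s$ is unmarked, then $f(x)\ge f(s)$ or $f(x)=f(t)+d(t,x)$.*

*Proof.* (a) If neither end is marked, this is immediate from (1.2). Suppose that $s$ is marked. The second term in (1.2) is $f(t)+d(t,x)$. By (1.1), the first is at least
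$$f(t)+\frac{3\ell}{20}+\Big|p-\frac{\ell}{10}\Big|\ \ge\ f(t)+\frac{\ell+p}{8}\ \ge\ f(t)+\frac{d(t,x)}8 .$$

(b) The claimed value is the first term in (1.2), so we check that the second term is not smaller. Note that $d(t,x)\ge\ell-p$.

- If $s$ is marked, the second term is at least $(f(s)-\ell)+(\ell-p)=f(s)-p$.
- If neither end is marked, it is at least $(f(s)-\ell/2)+(\ell-p)\ge f(s)+p$.
- If $t$ is marked, it is at least $(f(s)+\ell/4)-\ell/10\ge f(s)+p$.

(c) If $t$ is marked, use (a). Otherwise use (1.2). ∎

### 1.3. The constructed function is light

In the next three lemmas $\pi$ is a simple path in $G$, and $\rho>0$ is such that
$$\text{every edge of }\pi\text{ has length}\le\rho,\qquad \max_\pi f-\min_\pi f\le\rho. \tag{1.3}$$
Two distinct vertices of $\pi$ are **linked** if every vertex strictly between them on $\pi$ has larger generation than both.

**Lemma 1.6.** *Linked vertices $s,t$ form an edge of $G$. If they are not consecutive on $\pi$, and $k$ is the least generation of a vertex between them, then $e_k=\{s,t\}$.*

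*Proof.* We use induction on the number of vertices between $s$ and $t$. If there are none, the claim is clear. Otherwise let $z_1,\dots,z_m$ be the vertices of generation $k$ between them, in order, and put $z_0=s$, $z_{m+1}=t$. Each pair $z_i,z_{i+1}$ is linked and has fewer vertices between, so it is an edge. By Lemma 1.3(a), both $s$ and $t$ lie in $e_k$. ∎

**Lemma 1.7.** *Linked vertices are at distance at most $6\rho$.*

*Proof.* Let $s,t$ be linked, with $d(s,t)>4\rho$. They are not consecutive on $\pi$, so we have $k$ and $z_0,\dots,z_{m+1}$ as in the last proof. Both gaps of $e_k=\{s,t\}$ are at most $\rho<d(s,t)/4$, so neither end is marked.

By (1.2), each $z_i$ satisfies $f(z_i)=f(s)+d(s,z_i)$ or $f(z_i)=f(t)+d(t,z_i)$. The first equality holds for $z_0$ and the second for $z_{m+1}$. So there is $i$ such that the first holds for $s'=z_i$ and the second for $t'=z_{i+1}$. The pair $s',t'$ is linked and has fewer vertices between. The triangle inequality gives
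$$d(s',t')+f(s')+f(t')\ \ge\ d(s,t)+f(s)+f(t).$$

The sums $f(s)+f(t)$ for any two pairs on $\pi$ differ by at most $2\rho$. If we start with $d(s,t)>6\rho$ and repeat this step, the distance therefore always stays above $4\rho$. The procedure never stops, which is impossible. ∎

**Lemma 1.8.** *Let $u$ be an end of $\pi$, and let $v$ be a vertex of $\pi$ of least generation. Then $d(u,v)\le 557n\rho$.*

*Proof.* We proceed in four steps.

(i) *A sequence of edges.* Walk along $\pi$ from $u$ to $v$. Call a vertex a record if no vertex visited before it has smaller generation. Both $u$ and $v$ are records. Consecutive records are linked, so they form an edge of length at most $6\rho$.

List the records from $v$ to $u$. Their generations are non-decreasing, with distinct values $k_0<\dots<k_q$. Let $a_i$ be the last record of generation $k_i$ in this list, so that $a_q=u$. A generation has at most $n$ vertices, or two in the case of generation $0$. Hence
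$$d(v,a_0)\le 6n\rho,\qquad d(a_{i-1},a_i)\le 6n\rho\quad(1\le i\le q).$$
If $q=0$ we are done, so assume $q\ge1$. By Lemma 1.3(a), $a_{i-1}\in e_{k_i}$.

For $1\le i<q$, Lemma 1.3(b) joins $e_{k_i}$ to $e_{k_{i+1}}$ through edges containing $a_i$. Concatenate these sequences, starting from $e_{k_1}$, and append the child $\{a_{q-1},a_q\}$ of $e_{k_q}$. We obtain edges
$$E_j=\{r_j,w_j\},\qquad 0\le j\le J,$$
each a child of the one before. Every $r_j$ is one of the $a_i$, and
$$r_0=a_0,\qquad r_J=u,\qquad p_j:=d(r_j,r_{j+1})\le 6n\rho .$$

Let $\ell_j$ be the length of $E_j$. Let $J_0$ be the first $j$ with $\ell_j<60n\rho$, or $J_0=J$ if there is none. Call the index $j$ marked if $r_j$ is marked in $E_j$. For $j<J_0$ we have $p_j\le\ell_j/10$, so Lemma 1.5(b) gives
$$f(r_{j+1})-f(r_j)=\begin{cases}-p_j,& j\text{ marked},\\ \phantom{-}p_j,& j\text{ unmarked}.\end{cases} \tag{1.4}$$

(ii) *A lost mark does not return.* Suppose that $1\le j<J_0$, that $j-1$ is marked, and that $j$ is unmarked. Put
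$$\gamma_i=f(r_i)-f(w_i),\qquad \Lambda_i=\max\{\gamma_i-\ell_i/4,\,0\}.$$
We show by induction that, for $j\le i<J_0$,
$$i\text{ is unmarked}\quad\text{and}\quad \Lambda_i\le\tfrac54\big(f(r_i)-f(r_j)\big). \tag{1.5}$$

The vertex $r_j$ is falling at the step that creates $E_j$. Since it is unmarked in $E_j$, we have $\gamma_j<\ell_j/4$. So (1.5) holds for $i=j$.

Assume (1.5) for $i$, and let $i+1<J_0$. By (1.4), $f(r_{i+1})=f(r_i)+p_i$. Lemma 1.5(c), applied to $x=w_{i+1}$, leaves two cases.

- If $f(w_{i+1})\ge f(r_i)$, then $\gamma_{i+1}\le p_i$.
- Otherwise $f(w_{i+1})=f(w_i)+h$, where $h=d(w_i,w_{i+1})$. Then $\gamma_{i+1}=\gamma_i+p_i-h$ and $\ell_{i+1}\ge\ell_i-p_i-h$.

In both cases $\Lambda_{i+1}\le\Lambda_i+\frac54p_i$, which gives the inequality in (1.5) for $i+1$. By (1.3) it follows that
$$\gamma_{i+1}\le \ell_{i+1}/4+5\rho/4\le\ell_{i+1}/2 .$$
Moreover, $r_{i+1}$ is not falling at the step that creates $E_{i+1}$, because $r_i$ is unmarked in $E_i$ and $d(w_i,r_{i+1})\ge 9\ell_i/10$. Hence $i+1$ is unmarked.

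(iii) *The long edges.* By (ii), the indices $j<J_0$ form at most three runs: unmarked, marked, unmarked. By (1.4) and (1.3), the sum of the $p_j$ over each run is at most $\rho$. Thus $d(r_0,r_{J_0})\le3\rho$.

(iv) *The remaining edges.* Suppose $J_0<J$. Apply Lemma 1.5(a) to the steps that create $E_J,E_{J-1},\dots,E_{J_0+1}$, and use the triangle inequality. This gives $z\in E_{J_0}$ with
$$d(u,z)/8\le f(u)-f(z)\le \rho+\ell_{J_0}\le(60n+1)\rho .$$
So $d(u,r_{J_0})\le(540n+8)\rho$. This bound is trivial if $J_0=J$.

Altogether, $d(u,v)\le(6n+3+540n+8)\rho\le557n\rho$. ∎

**Theorem 1.9.** *Every graph in $\mathcal S_n$ has a real $2300n$-light function.*

*Proof.* Let $x_0,\dots,x_m$ and $\rho$ be as in Definition 1.1. Join consecutive points by shortest paths. Their edges have length at most $\rho$, and each of their vertices is within $\rho/2$ of some $x_i$. After erasing loops we have a simple path from $x_0$ to $x_m$ that satisfies (1.3) with $2\rho$ in place of $\rho$. Lemma 1.8, applied to both ends, gives $d(x_0,x_m)\le 4\cdot557n\rho\le 2300n\rho$. ∎

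### 1.4. From light functions to time-like graphs

**Definition 1.10.** In this paper a **time-like graph** is a finite connected graph $H$, with edges of length one, together with an integer-valued **time** $t$ on its vertices that changes by exactly one along each edge. A **time-path** is a path along which $t$ increases. We call $H$ **$C$-thin** if every path $\gamma$ from $x$ to $y$ satisfies
$$d_H(x,y)\le C\big(\max_\gamma t-\min_\gamma t\big).$$

*Remark.* These are the time-like graphs of [20] with unit steps, and with any number of entrances and exits.

**Proposition 1.11.** *Let $M$ be a finite metric space with a real $C$-light function $f$, and let $\varepsilon>0$. Then $M$ embeds with distortion at most $1+\varepsilon$ into a $(3C+6)$-thin time-like graph.*

*Proof.* Choose $\Lambda$ with $\Lambda d(x,y)\ge1/\varepsilon$ for all $x\ne y$. Put
$$t(x)=2\lfloor\Lambda f(x)\rfloor,\qquad L(x,y)=2\lceil\Lambda d(x,y)\rceil .$$
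These numbers are even, and $|t(x)-t(y)|\le L(x,y)$. So we can join each pair $x\neq y$ by a new path of $L(x,y)$ edges along which time first increases and then decreases. Call such a path a tent, and let $H$ be the union of all tents. Since $L$ is a metric, $d_H=L$ on $M$. Also $2\Lambda d\le L\le2(1+\varepsilon)\Lambda d$.

To check thinness it suffices to consider a simple path $\gamma$ whose time range $\rho$ is at least $1$. Any segment of $\gamma$ inside one tent has length at most $2\rho$. This settles the case in which $\gamma$ avoids $M$.

Otherwise let $x_0,\dots,x_m$ be the points of $M$ on $\gamma$, in order. Consecutive ones are joined by a whole tent, so $d(x_{i-1},x_i)\le\rho/\Lambda$. Also
$$|f(x_i)-f(x_j)|\le\frac{\rho+2}{2\Lambda}\le\frac{3\rho}{2\Lambda}.$$
Lightness gives $d(x_0,x_m)\le 3C\rho/(2\Lambda)$, and hence $d_H(x_0,x_m)\le3C\rho+2$. The first and last segments of $\gamma$ add at most $4\rho$. ∎

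### 1.5. Light functions do not exist for treewidth three

The next result shows that the linear growth in Theorem 1.9 is optimal. Its proof is the usual midpoint argument for diamond graphs [14].

**Proposition 1.12.** *For every $N\ge1$ there is a planar graph in $\mathcal S_{N+1}$, of treewidth at most three, on which no Hilbert-valued function is $C$-light with $C<N$.*

*Proof.* Start with one edge of length $1$ and call it a spoke. On a spoke $\{s,t\}$ of length $\ell$, attach a path $z_0,\dots,z_N$ with edges of length $\ell/N$. Join each $z_i$ to $s$ and to $t$ by new spokes of length $\ell/2$. Repeat this on all new spokes, for $N^2$ rounds in total.

Each attached piece, together with the edge $\{s,t\}$, is planar and has treewidth at most three. Gluing along edges preserves both properties. No earlier distance is shortened, and $d(z_0,z_N)=\ell$.

Suppose $F$ is $C$-light with $C<N$. Taking $\rho=\ell/N$ in Definition 1.1 shows that the points $F(z_i)$ have diameter greater than $\ell/N$. So for some $i$ the vector
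$$h=F(z_i)-\tfrac12(F(s)+F(t))$$
has norm greater than $\ell/(2N)$. Let $a=(F(t)-F(s))/\ell$ be the slope of $F$ on the spoke. The slopes on $\{s,z_i\}$ and $\{z_i,t\}$ are $a\pm2h/\ell$. By the parallelogram law, one of them has squared norm greater than $\|a\|^2+N^{-2}$. After $N^2$ rounds some slope has norm greater than $1$, a contradiction. ∎

## 2. A process indexed by a time-like graph

Throughout this section $H$ is a $C$-thin time-like graph with at least one edge, so $C\ge1$. Translate time so that its minimum is $0$, and fix $N$ with $2^N\ge\operatorname{diam}H+2$.

### 2.1. The process along one time-path

A **dyadic interval** is an interval $I=[k2^j,(k+1)2^j]\subset[0,2^{N+1}]$ with integers $k,j\ge0$. Let $[I]$ be the set of integers $m$ with $[m,m+1]\subset I$.

**Definition 2.1.** A **pattern** is a family $\xi=(\xi_I)$ of bits, indexed by the dyadic intervals of length at least $2$. It defines a permutation $\sigma_\xi$ of $\{0,\dots,2^{N+1}-1\}$ as follows. For each $I$ with $m\in[I]$ and $\xi_I=1$, flip the binary digit of $m$ of weight $|I|/2$. For an integer $0\le\theta\le2^{N+1}$ put
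$$S_\xi(\theta)=\sigma_\xi(\{0,\dots,\theta-1\}).$$

*Remark.* The set $\sigma_\xi([I])$ is a block of $|I|$ consecutive integers. It depends only on the bits of the intervals strictly containing $I$. If $|I|\ge 2$, the lower half of $[I]$ goes to the lower half of this block when $\xi_I=0$, and to the upper half when $\xi_I=1$.

**Lemma 2.2.** *The set $S_\xi(\theta)$ depends only on the bits $\xi_I$ for which $\theta$ is an interior point of $I$.*

*Proof.* It is the union of the sets $\sigma_\xi([I'])$ over the maximal dyadic intervals $I'\subset[0,\theta]$. Any dyadic interval strictly containing such an $I'$ has $\theta$ in its interior. ∎

### 2.2. Construction

**Definition 2.3.** Let $a$ be uniform on $\{0,\dots,2^N-1\}$, and put $\tau=t+a$. A **slab** over a dyadic interval $I$ is a connected component of the subgraph induced by the vertices $x$ with $\tau(x)$ in the interior of $I$.

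Given $a$, assign independent fair bits to all pairs consisting of an interval $I$ and a slab over $I$. A pattern $\xi$ **fits** the vertex $x$ if, whenever $x$ lies in a slab over $I$, the bit $\xi_I$ is the bit of that slab. We define
$$S(x)=S_\xi(\tau(x)),\qquad\text{where }\xi\text{ fits }x.$$
By Lemma 2.2 this does not depend on the choice of $\xi$.

*Remark.* We realize the process on a finite set $\Omega$ with the uniform measure. Take $a$ together with one independent bit for each pair (interval, vertex). Each slab uses the bit of its first vertex in a fixed ordering of the vertices.

**Proposition 2.4.** *For each outcome and each time-path there is a pattern that fits all vertices of the path. In particular, if $\{x,y\}$ is an edge and $t(y)=t(x)+1$, then $S(y)$ is obtained from $S(x)$ by adding one element.*

*Proof.* The vertices of a time-path with $\tau$ in the interior of $I$ are consecutive, so they lie in one slab over $I$. Let $\xi_I$ be the bit of that slab if there are such vertices, and choose it arbitrarily otherwise. For the second claim, $S_\xi(\theta+1)=S_\xi(\theta)\cup\{\sigma_\xi(\theta)\}$. ∎

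*Remark.* So along every time-path the process has the law of $t\mapsto S_\xi(t+a)$, with a uniformly random pattern $\xi$. Distinct slabs over the same interval use independent bits. These are the counterparts of the prescribed path laws and the cell-Markovian property in [20].

### 2.3. The constructed process separates points

**Theorem 2.5.** *Let $u\ne v$ be vertices of $H$. With probability at least $1/4$ there is a set $J$ of consecutive integers such that*
$$\big|\,|S(u)\cap J|-|S(v)\cap J|\,\big|\ \ge\ \frac{d_H(u,v)}{16C}.$$

*Proof.* Write $d=d_H(u,v)$. Let $r\ge2$ be the largest power of two with $C(r-2)<d$. Then $r\le2^N$, and maximality gives $r\ge d/(2C)$.

The residue $\alpha$ of $\tau(u)$ modulo $r$ is uniform. So, with probability at least $1/2$,
$$r/4\le\alpha\le3r/4 .$$
Fix a value of $a$ for which this holds. Let $I$ be the dyadic interval of length $r$ with $\tau(u)$ in its interior. Let $Q$ be the slab over $I$ that contains $u$. Paths in $Q$ have time range at most $r-2$, so thinness shows that $v\notin Q$.

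Fix all bits except that of $(I,Q)$. This determines $S(v)$. It also determines the block $\sigma_\xi([I])$ for patterns $\xi$ fitting $u$. Let $J$ be the lower half of that block.

The part of $S(u)$ in the block is the image of the first $\alpha$ elements of $[I]$. Therefore
$$|S(u)\cap J|=\begin{cases}\min\{\alpha,r/2\},&\text{if the bit of }(I,Q)\text{ is }0,\\ \max\{\alpha-r/2,0\},&\text{if it is }1.\end{cases}$$
These two numbers differ by $\min\{\alpha,r-\alpha\}\ge r/4$. So at least one of them differs from $|S(v)\cap J|$ by at least $r/8\ge d/(16C)$. ∎

## 3. Embeddings into Banach spaces

### 3.1. Subadditive spreading norms

**Definition 3.1.** A norm on the space $c_{00}$ of finitely supported real sequences is a **subadditive spreading norm** if:

- it does not change when zeros are inserted into a sequence or deleted from it;
- it does not increase when two adjacent entries are replaced by their sum.

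For such a norm put
$$P(b_1,\dots,b_k)=\|(b_1,-b_1,\dots,b_k,-b_k,0,\dots)\|,\qquad \kappa_k=P(\underbrace{1,\dots,1}_{k})>0 .$$

**Lemma 3.2.** *The sequence $(\kappa_k)$ is non-decreasing and subadditive. If $b_1,\dots,b_k\ge\beta>0$, then $P(b_1,\dots,b_k)\ge\beta\kappa_k$.*

*Proof.* Merging $b_i$ with $-b_i$ shows that $P$ does not increase when $b_i$ is replaced by $0$. Since $P$ is convex, it is non-decreasing in each variable on $[0,\infty)$. This gives the last claim and, after deleting zeros, the monotonicity of $(\kappa_k)$. Subadditivity follows from the triangle inequality and invariance under inserting zeros. ∎

**Theorem 3.3.** *Every $C$-thin time-like graph embeds with distortion at most $256C$ into $c_{00}$ with any subadditive spreading norm.*

*Proof.* We may assume that the graph has an edge. Let $S$ be the process of §2.2, on $\Omega=\{\omega_1,\dots,\omega_R\}$. For a vertex $x$ and an outcome $\omega$ form the block
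$$\Phi^\omega(x)=\big(\mathbf 1_{S(x)}(0),\dots,\mathbf 1_{S(x)}(2^{N+1}-1),\,-|S(x)|\big),$$
whose entries add up to zero. Let $\Phi(x)\in c_{00}$ consist of the blocks $\Phi^{\omega_1}(x),\dots,\Phi^{\omega_R}(x)$, written one after another.

*Upper bound.* Let $\{x,y\}$ be an edge with $t(y)=t(x)+1$. By Proposition 2.4, each block of $\Phi(y)-\Phi(x)$ has exactly two non-zero entries, a $1$ and then a $-1$. So this vector has norm $\kappa_R$. Hence, for all $u$ and $v$,
$$\|\Phi(u)-\Phi(v)\|\le\kappa_R\,d_H(u,v).$$

*Lower bound.* Let $u\neq v$ and $\beta=d_H(u,v)/(32C)$. A sum over an interval is a difference of two initial partial sums. By Theorem 2.5, at least $R/4$ blocks of $\Phi(u)-\Phi(v)$ have an initial partial sum of absolute value at least $\beta$. Exchanging $u$ and $v$ if necessary, we can select $k=\lceil R/8\rceil$ blocks with initial partial sums $b_1,\dots,b_k\ge\beta$.

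Merge the entries of the $i$-th selected block into the two entries $b_i,-b_i$. Merge every other block into a single zero, and delete these zeros. The norm does not increase, so Lemma 3.2 gives
$$\|\Phi(u)-\Phi(v)\|\ge P(b_1,\dots,b_k)\ge\beta\kappa_k\ge\frac{\beta\kappa_R}{8}=\frac{\kappa_R\,d_H(u,v)}{256C}. \qquad ∎$$

### 3.2. The main result

**Theorem 3.4.** *Let $X$ be a non-superreflexive Banach space.*

*(a) If a finite metric space $M$ has a real $C$-light function, then $c_X(M)\le800(C+2)$.*

*(b) If $G\in\mathcal S_n$, then $c_X(G)\le2\cdot10^6\,n$. In particular, $c_X(G)\le2\cdot10^6$ for every finite connected series-parallel graph $G$ with positive edge lengths.*

*Proof.* (a) Take the norm on $c_{00}$ given by Theorem A.1, and let $\varepsilon>0$. By Proposition 1.11 and Theorem 3.3, $M$ embeds into this space with distortion at most $256(3C+6)(1+\varepsilon)$. The image spans a finite-dimensional subspace, which embeds into $X$ with distortion at most $1+\varepsilon$. Letting $\varepsilon\to0$ gives $c_X(M)\le768(C+2)$.

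(b) Apply (a) with $C=2300n$, using Theorem 1.9. The last claim follows from Theorem A.4. ∎

**Corollary 3.5.** *For a Banach space $X$ and any $n\ge1$, the following are equivalent:*

*(a) $X$ is not superreflexive;*

*(b) the finite connected series-parallel graphs embed into $X$ with uniformly bounded distortion;*

*(c) the graphs in $\mathcal S_n$ embed into $X$ with uniformly bounded distortion.*

*Proof.* Theorem 3.4 gives (a)⇒(c), and (c)⇒(b) holds because $\mathcal S_1\subset\mathcal S_n$. Trees are series-parallel, so Theorem A.2 gives (b)⇒(a). ∎

**Corollary 3.6.** *Each of the following has a bi-Lipschitz embedding into every non-superreflexive Banach space:*

*(a) a metric space of Lipschitz dimension at most one in which all balls are finite;*

*(b) a connected graph with finite degrees, unit edge lengths and no $K_4$ minor.*

*Proof.* By Theorem A.3 it is enough to embed the finite subsets with uniformly bounded distortion. In case (a) this is Theorem 3.4(a). In case (b), a finite set together with a shortest path between each pair of its points forms a finite series-parallel graph. That graph contains the set isometrically, and Theorem 3.4(b) applies. ∎

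*Remark.* Finite bundle graphs are series-parallel, so Theorem 3.4 removes the dependence on the graph from the bound in [19]. The theorem also applies to James's non-reflexive space of type 2 [9]. By contrast, series-parallel graphs do not embed into Hilbert space with bounded distortion [14].

## 4. Open questions

### 4.1. Larger classes of graphs

By Proposition 1.12, Theorem 3.4(a) cannot give a uniform bound for planar graphs or for graphs of treewidth three. This is an obstruction to light functions only. We do not know whether it is also an obstruction to embeddings.

- Do graphs of treewidth three embed into every non-superreflexive space with bounded distortion?
- Do planar graphs?

### 4.2. Constants

In $L_1$ the optimal distortion for series-parallel graphs is $2$ (see [11] and the references there).

- What is the best constant that works for all non-superreflexive spaces?
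- The factor $n$ is necessary in Theorem 1.9. Can it be replaced by $\log(n+1)$ in Theorem 3.4(b)?

## Appendix A. Known results

A normed space $E$ is **finitely representable** in $X$ if, for every $\varepsilon>0$, each finite-dimensional subspace of $E$ embeds linearly into $X$ with distortion at most $1+\varepsilon$. A Banach space $X$ is **superreflexive** if every Banach space finitely representable in $X$ is reflexive.

**Theorem A.1** (Brunel–Sucheston [3]; see also [18, §2]). *If $X$ is not superreflexive, then there is a subadditive spreading norm on $c_{00}$ such that $(c_{00},\|\cdot\|)$ is finitely representable in $X$.*

This is usually stated for non-reflexive spaces, in terms of equal-signs-additive bases. The form above follows because finite representability is transitive.

**Theorem A.2** (Bourgain [2]). *If the finite binary trees embed into $X$ with uniformly bounded distortion, then $X$ is not superreflexive.*

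**Theorem A.3** (Ostrovskii [16]; see [1] for earlier cases). *Let $M$ be a metric space in which all balls are finite. If the finite subsets of $M$ embed into a Banach space $X$ with uniformly bounded distortion, then $M$ has a bi-Lipschitz embedding into $X$.*

**Theorem A.4** (see [15]). *Every finite simple graph with no $K_4$ minor is a subgraph of a 2-tree, that is, of a graph in a 1-tower.*
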